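# Sharp bounds for unit distances in fractal sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. and R. Oberlin asked how large the dimension of the set of pairs at distance one can be in a regular $\alpha$-dimensional subset of $\mathbb R^d$. For $\alpha\le1$ we show that the largest upper box dimension is $3\alpha/2$ in the plane and $7\alpha/4$ in $\mathbb R^3$. This completes the planar problem. For $d\ge4$ we answer their question about the trivial bound $2\alpha$: it can be improved exactly when $\alpha>\lfloor d/2\rfloor-1$. We also find the exact value on an interval starting at this threshold. The upper bounds hold for all Frostman measures.

## 1 Introduction

How many unit distances can a fractal contain? For a compact set $K\subset\mathbb R^d$, let
$$U(K)=\{(x,y)\in K\times K:|x-y|=1\}.$$
Oberlin and Oberlin [OO] proposed bounding the dimension of $U(K)$ as a continuous form of the Erdős unit distance problem. They observed that the Hausdorff dimension of $K$ alone gives little control. They therefore assumed that $K$ is *upper $\alpha$-regular*: for all $0<r\le R$, the part of $K$ in any $R$-ball can be covered by $C(R/r)^\alpha$ balls of radius $r$. Put
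$$g_d(\alpha)=\sup\{\overline{\dim}_B\,U(K): K\subset\mathbb R^d\text{ compact and upper $\alpha$-regular}\}.$$
We use upper box dimension because that is the dimension estimated in [OO].

Trivially $g_d(\alpha)\le2\alpha$. The Fourier method of Falconer [F] gives $g_d(\alpha)=2\alpha-1$ for $\alpha\ge\frac{d+1}2$, and $g_d(\alpha)\le\alpha+\frac{d-1}2$ for smaller $\alpha$; see [EIT, OO]. It gives nothing for $\alpha\le\frac{d-1}2$. In low dimensions, [OO] proves
$$g_2(\alpha)\le\min\Big\{\frac{5\alpha}3,\frac{\alpha(2+\alpha)}{1+\alpha}\Big\}\quad(\alpha\le1),\qquad g_3(\alpha)\le\frac{15\alpha}8 .$$
For $d\ge4$, Lenz's orthogonal spheres give $g_d(\alpha)=2\alpha$ for $\alpha\le m$, where throughout
$$m=\lfloor d/2\rfloor-1.$$
Whether the trivial bound can be improved for $m<\alpha<\frac{d-1}2$ is left open in [OO]. Ou and Taylor [OT] later extended the theory to chains, trees and triangles, but we know of no improvement to the bounds above. Our main result is as follows.

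**Theorem 1.1.**

1. *For $0<\alpha\le1$, $g_2(\alpha)=3\alpha/2$.*
2. *For $0<\alpha\le1$, $g_3(\alpha)=7\alpha/4$. The upper bound holds for all $\alpha$.*
3. *Let $d\ge4$ and $\alpha>m$. Put $\theta^*=\alpha-m$ if $d$ is even and $\theta^*=(\alpha-m)/2$ if $d$ is odd. Then*
$$g_d(\alpha)\le2\alpha-\min\Big\{\theta^*,\frac m{2m+4}\Big\},$$
*and equality holds whenever $\theta^*\le\frac m{2m+4}$.*

Together with [OO], the first part determines $g_2$ everywhere. The third part gives, for example, $g_4(\alpha)=\alpha+1$ on $[1,7/6]$ and $g_5(\alpha)=(3\alpha+1)/2$ on $[1,4/3]$. On the whole interval $m<\alpha\le\frac{d-1}2$, our upper and lower bounds differ by at most $1/(m+2)$. The upper bounds also apply to the Hausdorff dimension of $U(K)$, for which we claim sharpness only when $d\ge4$ is even.

The upper bounds come from a statement about measures. Call $\mu$ *$\alpha$-Frostman* if it is supported in $B(0,2)$, has mass at most $1$, and satisfies $\mu(B(x,r))\le r^\alpha$ for all $x$ and $r$. Let $\theta_d(\alpha)$ be the supremum of those $\theta$ for which
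$$(\mu\times\mu)\{(x,y):\big||x-y|-1\big|\le\delta\}\lesssim\delta^\theta \tag{1.1}$$
holds uniformly over such $\mu$.

**Theorem 1.2.** *We have $\theta_2(\alpha)\ge\alpha/2$ and $\theta_3(\alpha)\ge\alpha/4$. For $d\ge4$ and $\alpha>m$, we have $\theta_d(\alpha)\ge\min\{\theta^*,\frac m{2m+4}\}$. Equality holds in the same ranges as in Theorem 1.1.*

Falconer proved (1.1) with $\theta=1$ for $\alpha>\frac{d+1}2$. Iosevich and Senger [IS] asked whether this threshold is sharp for $d\ge4$, where the Euclidean examples they discuss stop at $d/2$. In §5.4 we show that the estimate fails for $\alpha<7/3$ in $\mathbb R^4$ and for $\alpha<8/3$ in $\mathbb R^5$. The recent proof of Falconer's conjecture [OAI, ILLLR] concerns the size of the distance set and does not bound the mass near one prescribed distance.

Our starting point is the work of Shmerkin and Yu [SY] on sets containing a unit distance in every direction. They count common neighbours in the unit distance graph at scale $\delta$, treating clustered and spread-out neighbourhoods separately. Their argument for Assouad dimension already yields the planar upper bound (§3.1). We recast this count in terms of entropy and add two ingredients.

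* In $\mathbb R^3$, three unit spheres may meet tangentially. We show that paths of length three are then rigid, and this recovers the loss exactly.
* For $d\ge4$, we take common neighbours until the graph is essentially complete bipartite. This is reminiscent of work on exact point–hyperplane incidences [AS, SS, MST]. The new step is to bound the cost of each neighbour by applying (1.1) itself at a coarser scale.

We do not determine $g_d$ for every $\alpha$ when $d\ge3$. Our examples suggest the following.

**Problem 1.3.** Is $\theta_3(\alpha)=(3\alpha-2)/4$ for $1<\alpha<2$? For $d\ge4$, is $g_d(\alpha)=2\alpha-\theta^*$ for all $m<\alpha\le\frac{d-1}2$?

## 2 Preliminaries

### 2.1 Box dimension

Let $N_\delta(F)$ be the least number of $\delta$-balls covering $F$, so that $\overline{\dim}_BF=\limsup_{\delta\to0}\log N_\delta(F)/\log(1/\delta)$. We always assume $0<\alpha\le d$.

Let $K$ be upper $\alpha$-regular. Restrict $c\delta^{\alpha-d}$ times Lebesgue measure to the part of the $\delta$-neighbourhood of $K$ lying in a ball of radius $2$. For small $c$, this is a translate of an $\alpha$-Frostman measure. Finitely many such balls account for all of $U(K)$, so (1.1) gives $\delta^{2\alpha}N_\delta(U(K))\lesssim\delta^\theta$. Hence
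$$g_d(\alpha)\le2\alpha-\theta_d(\alpha).$$
Both theorems therefore follow from the lower bounds for $\theta_d$ in Sections 3 and 4 and the lower bounds for $g_d$ in Section 5.

### 2.2 Notational conventions

The scale $\delta$ tends to $0$ along a sequence, and we pass to subsequences freely. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $\delta$, and $A\sim B$ if also $B\lesssim A$.

We write $A\lessapprox B$ if, for each fixed $\tau>0$, we have $A\le\delta^{-\tau}B$ for small $\delta$. For random quantities, this inequality is only required *with high probability*, that is, with probability tending to $1$. We define $\gtrapprox$ and $\approx$ accordingly, and $O^*(B)$ denotes a quantity of norm $\lessapprox B$. Entropies use logarithms to base $1/\delta$.

### 2.3 The unit distance graph

Let $\theta=\theta_d(\alpha)$. Choose scales $\delta\to0$ and $\alpha$-Frostman measures for which the left side of (1.1) is $\approx\delta^\theta$. Move the mass of each cube of the $\delta$-grid to its centre, and call the result $\mu$. Then $\mu(B(x,r))\lesssim r^\alpha$ for $r\ge\delta$.

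Write $w=\mu\times\mu$. By the definition of $\theta$, for each fixed $s\in[0,1]$,
$$w\{(x,y):\big||x-y|-1\big|\le\delta^{s-o(1)}\}\lessapprox\delta^{\theta s}. \tag{2.1}$$
By pigeonholing, there are sets $X,Y$ of atoms, each of diameter at most $1/100$, such that
$$G_0=\{(x,y)\in X\times Y:\big||x-y|-1\big|\le C\delta\}$$
has weight $w(G_0)\approx\delta^\theta$. We regard $G_0$ as a bipartite graph.

We next use a version of Wolff's two-ends reduction [W]. A *container* for a vertex $y$ is a set of one of three kinds:

* a ball of radius at least $\delta$, whose *size* is its radius;
* a slab $\{z:|b\cdot(z-y)|\le h\}$ with $|b|=1$ and $h\ge\delta$, whose size is $h$;
* a convex body containing a $\delta$-ball, whose size is its volume.

Containers for vertices $x\in X$ are defined in the same way.

Fix $\varepsilon>0$. Consider subgraphs $G\subset G_0$ equipped with six dyadic *bounds* $S_1,\dots,S_6\le1$, one for each kind of container and each side of the graph. We require the $G$-neighbourhood of every vertex to lie in a container of each kind, of size at most the corresponding bound. Choose $G$ and the bounds to maximise
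$$w(G)\,(S_1\cdots S_6)^{-\varepsilon}.$$
Comparison with $G_0$ gives $w(G)\gtrsim\delta^{6d\varepsilon}w(G_0)$.

Now fix a kind of container and $\tau>0$. Assign to each $y$ a container of that kind, of size at most $\delta^\tau$ times its bound. By maximality, the edges $(x,y)$ with $x$ in the assigned container have weight $\lesssim\delta^{\varepsilon\tau}w(G)$.

Later we pass once more to a subgraph, on which boundedly many functions of the edge, with values in $[\delta^C,\delta^{-C}]$, are constant up to a factor of $2$. This costs only a power of $\log(1/\delta)$, and we keep the name $G$. After taking a subsequence, each of these functions and each bound is $\approx\delta^s$ for some fixed $s$.

Let $(x,y)$ be a random edge of this final graph, chosen with probability $\mu(x)\mu(y)/w(G)$. We have shown the following property, which also holds with $x$ and $y$ exchanged.

**Broadness.** *Fix $\tau>0$. Let $\Gamma$ be a random container for $y$, conditionally independent of $x$ given $y$, of size at most $\delta^\tau$ times its bound. Then $x\notin\Gamma$ with high probability.*

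Random containers reduce to deterministic ones by taking, for each $y$, the container most likely to contain $x$.

### 2.4 Entropy

For a random variable $Z$, define
$$D(x\mid Z)=\mathbb E\log\frac{\mathbb P(x\mid Z)}{\mu(x)}=\mathbb E\log\frac1{\mu(x)}-H(x\mid Z).$$
This is nonnegative, and further conditioning can only increase it. Define $D(x,y)$ in the same way with respect to $w$. Then
$$D(x,y)=D(y)+D(x\mid y)=D(x)+D(y)+I(x;y),$$
where $I$ denotes mutual information.

Let $y_1,y_2,\dots$ be conditionally independent copies of $y$ given $x$, and put
$$D_j=D(x\mid y_1,\dots,y_j).$$
Define $D_j'$ symmetrically. Since $D(x,y)=\log(1/w(G))$, we have
$$D_1,\ D_1'\le D(x,y)\le\theta+O(\varepsilon). \tag{2.2}$$

We need two standard facts.

**(E1)** *Suppose that, with high probability, $x$ lies in a set determined by $Z$ whose measure is $\lessapprox\delta^s$. Then $D(x\mid Z)\ge s-o(1)$. The same holds for pairs, with $w$ in place of $\mu$.*

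Indeed, if a set $A$ has conditional probability $p$, the log-sum inequality bounds the conditional divergence below by $p\log(1/\mu(A))-\log2$.

**(E2)** *If $W$ is a function of $x$, then $j\mapsto D(x\mid W,y_1,\dots,y_j)$ is concave for $j\ge0$.*

Indeed, its increments are $H(y_{j+1}\mid W,y_1,\dots,y_j)-H(y\mid x)$, and these do not increase with $j$.

For $s\le1$, let $[x]_s$ be the cube of the $\delta^s$-grid containing $x$, understood to be constant if $s\le0$. Say that $Z$ *determines $x$ to order $s$* if, with high probability, $x$ lies in a union of $\lessapprox1$ balls of radius $\delta^s$ determined by $Z$. In that case $H([x]_s\mid Z)=o(1)$, and so
$$D(x\mid Z)=D(x\mid Z,[x]_s)-o(1),\qquad D(x\mid[x]_s)\ge\alpha s-o(1). \tag{2.3}$$

### 2.5 A covering lemma

**Lemma 2.1.** *Let $F$ be a rational map of bounded degree from $\mathbb R^k$ to $\mathbb R^k$. The set where $|F|\le1$ and $\|(\mathrm dF)^{-1}\|\le\rho$ can be covered by $O(1)$ balls of radius $\rho$, uniformly in the coefficients of $F$.*

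*Proof.* The set is semialgebraic of bounded complexity. By cylindrical decomposition [BPR, Chapter 5], it is a union of $O(1)$ cells, each homeomorphic to an open cube by a semialgebraic map of bounded complexity. Thus any two points of a cell are joined within it by a semialgebraic arc of bounded complexity. Each coordinate of $F$ has $O(1)$ intervals of monotonicity along this arc. So the total variation of $F$ along the arc is $O(1)$, and the arc has length $O(\rho)$. ∎

## 3 Upper bounds: dimensions two and three

### 3.1 The plane

This is the argument of [SY, §3.3], with weights. The common neighbours of $x,x'\in X$ lie in the intersection of two annuli of width $O(\delta)$. This intersection is covered by $O(1)$ balls of radius $\delta/(\delta+|x-x'|)$. By Cauchy–Schwarz and a dyadic decomposition in $|x-x'|$,
$$w(G_0)^2\lesssim\iint\Big(\frac\delta{\delta+|x-x'|}\Big)^\alpha d\mu(x)\,d\mu(x')\lesssim\delta^\alpha\ln(1/\delta).$$
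Therefore $\theta_2(\alpha)\ge\alpha/2$.

In the rest of this section $d=3$. By (2.2), and since $\varepsilon$ is arbitrary, it suffices to prove
$$D_1+D_1'\ge\alpha/2-o(1). \tag{3.1}$$
Let $r\approx\delta^u$ be the bound for the balls containing the neighbourhoods of vertices $y$. Let $t\approx\delta^v$ be the corresponding bound for vertices $x$. We split the argument according to the size of $rt$.

### 3.2 Case (i): $u+v\ge1/2$

The vertex $y$ determines $x$ to order $u$, and $x$ determines $y$ to order $v$. So (3.1) follows from (2.3).

### 3.3 Case (ii): $u+v<1/2$

Write the two slab bounds as $\approx r\delta^{p_0}$ and $\approx t\delta^{q_0}$. A ball lies in a slab of the same size, so $p_0,q_0\ge0$. Put $p=\min\{p_0,\frac12\}$ and $q=\min\{q_0,\frac12\}$.

Let $b(y)$ and $a(x)$ be the unit normals of the slabs containing the neighbourhoods of $y$ and $x$. Pigeonhole so that $|a(x)\cdot b(y)|+\delta\approx\delta^{\kappa_0}$ on all edges, and set
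$$\kappa=\min\{\kappa_0,p,q\},\qquad\omega=\delta^\kappa.$$
Every edge then satisfies
$$|b(y)\cdot(x-y)|\lessapprox r\delta^p,\qquad|a(x)\cdot(x-y)|\lessapprox t\delta^q,\qquad|a(x)\cdot b(y)|\lessapprox\omega. \tag{3.2}$$
Note that $\delta\lesssim rt\delta^{1/2}$. By broadness, two conditionally independent neighbours of $y$ are at distance $\approx r$, and two of $x$ are at distance $\approx t$.

Let $x_0,y,x,y'$ be a random path. Here $x_0$ is a fresh copy of $x$ given $y$, and $y'$ is a fresh copy of $y$ given $x$. We claim that

* **(A)** $(y_1,y_2,y_3)$ determines $x$ to order $1-v-q$;
* **(B)** $(y_1,y_2)$ determines $x$ to order $u+p-\kappa$;
* **(C)** $(x_0,y')$ determines $x$ to order $\kappa-v$.

A larger $\kappa$ weakens (B) and strengthens (C) by the same amount. In the proofs we write $e_i=y_i-x$.

*Proof of (A).* Suppose first that $q<1/2$. We have $|e_1\times e_2|\approx t$. By broadness, $y_3$ is at distance $\gtrapprox t\delta^q$ from the plane through $x,y_1,y_2$. Hence $|\det(e_1,e_2,e_3)|\gtrapprox t^2\delta^q$. The cofactors $e_i\times e_j$ are $O(t)$, so the inverse matrix has norm $\lessapprox1/(t\delta^q)$. The claim follows from Lemma 2.1 applied to
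$$F(z)=\big((|z-y_i|^2-1)/C\delta\big)_{i\le3}.$$

Suppose now that $q=1/2$. The triangle $y_1y_2y_3$ has sides $\approx t$, and its vertices are within $O(\delta)$ of a unit sphere. A triangle inscribed in a unit sphere has circumradius at most $1$, so its area is at least a quarter of the product of its sides. Moving the vertices by $O(\delta)$ changes the area by $O(\delta t)$. Since $v<1/2$, our triangle has area $\gtrapprox t^3$.

Let $c$ be its circumcentre, so that $|c-y_1|\lessapprox1$. We have $(x-c)\cdot(y_i-y_1)=O(\delta)$ for $i=2,3$. Hence the component of $x-c$ in the plane of the triangle is $O^*(\delta/t^2)$. The normal component $h$ therefore satisfies
$$h^2=1-|c-y_1|^2+O^*(\delta/t^2).$$
This puts $x$ in two balls of radius $\lessapprox\delta^{1/2}/t$, as required.

*Proof of (B).* If $\kappa=p$, then $y_1$ alone suffices. Assume $\kappa<p$, and put $b=b(y_1)$ and $\zeta=y_2-y_1$. We first show that
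$$|\det(b,e_1,\zeta)|\gtrapprox t\omega. \tag{3.3}$$

Suppose $\kappa=q$. Then $q<1/2$, and $b$ is almost orthogonal to $e_1$. So (3.3) follows from broadness for slabs around the plane through $x$ spanned by $b$ and $e_1$.

Otherwise $\kappa=\kappa_0<q$. Let $a=a(x)$, let $n$ be the normalised projection of $e_1$ onto $a^\perp$, and let $n'=a\times n$. By (3.2),
$$e_1=n+O^*(t\delta^q),\qquad\zeta\cdot a=O^*(t\delta^q).$$
Also $\zeta\cdot e_1=-|\zeta|^2/2+O(\delta)$, while $|\zeta|\le1/100$ and $|\zeta|\approx t$. It follows that $|\zeta\cdot n'|\approx t$. Expanding in the frame $(n,a,n')$ gives
$$\det(b,e_1,\zeta)=\pm(b\cdot a)(\zeta\cdot n')+O^*(t\delta^q),$$
and (3.3) follows.

Now consider
$$F(z)=\frac1{r\delta^p}\Big(|z-y_1|^2-1,\ \frac{|z-y_2|^2-|z-y_1|^2}t,\ b\cdot(z-y_1)\Big).$$
Since $\delta/t\lesssim r\delta^p$, we have $|F(x)|\lessapprox1$. The matrix $r\delta^p\,\mathrm dF(x)$ has bounded rows, and its determinant has absolute value $\gtrapprox\omega$ by (3.3). Lemma 2.1 puts $x$ in $O(1)$ balls of radius $\lessapprox r\delta^p/\omega$.

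*Proof of (C).* If $\kappa\le u+v$, then $y'$ alone suffices. Assume $\kappa>u+v$, so that $\omega$ is smaller than $rt$ by a fixed power of $\delta$.

Let $\gamma_1(\varphi)$ be the unit circle with centre $x_0$ and axis $a(x_0)$. Let $\gamma_2(\psi)$ be the unit circle with centre $y'$ and axis $b(y')$. Parametrise both by arc length. The function
$$\Phi(\varphi,\psi)=\tfrac12|\gamma_1(\varphi)-\gamma_2(\psi)|^2$$
depends only on $(x_0,y')$. We show that $(y,x)$ corresponds to an approximate nondegenerate critical point of $\Phi$.

By (3.2), there are $\varphi,\psi$ with
$$y=\gamma_1(\varphi)+O^*(t\omega),\qquad x=\gamma_2(\psi)+O^*(r\omega).$$
We evaluate everything at this point. The vectors $\gamma_1-x_0$, $a(x_0)$, $\gamma_1'$ are orthonormal, and $b(y)$ has inner product $O^*(\omega)$ with the first two. The same reasoning applies to the second circle. Hence
$$\gamma_1'=\pm b(y)+O^*(\omega),\qquad\gamma_2'=\pm a(x)+O^*(\omega).$$
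Both $x_0$ and $x$ are neighbours of $y$, so $|x_0-x|\lesssim r$ and $(x_0-x)\cdot b(y)=O^*(r\omega)$. Therefore
$$\Phi_\varphi=(x_0-\gamma_2)\cdot\gamma_1'=O^*(r\omega),$$
$$\Phi_{\varphi\varphi}=(x_0-\gamma_2)\cdot(x_0-\gamma_1)=(x_0-x)\cdot(x_0-y)+O^*(r\omega)=\tfrac12|x_0-x|^2+O^*(r\omega)\approx r^2 .$$
Symmetrically, $\Phi_\psi=O^*(t\omega)$ and $\Phi_{\psi\psi}\approx t^2$. Finally, (3.2) for the middle edge gives
$$\Phi_{\varphi\psi}=-\gamma_1'\cdot\gamma_2'=O^*(\omega).$$

Put $F=(\Phi_\varphi/r\omega,\ \Phi_\psi/t\omega)$, so that $|F|\lessapprox1$. In the variables $(\varphi/t,\psi/r)$, the matrix $\mathrm dF$ has diagonal entries $\approx rt/\omega$ and off-diagonal entries $O^*(1)$. Its inverse thus has norm $\lessapprox\omega/(rt)$.

On each half-circle, the tangent half-angle substitution makes $F$ rational and changes derivatives only by bounded factors. So Lemma 2.1 confines $\psi$ to $O(1)$ intervals of length $\lessapprox\omega/t$. Since $r\omega\le\omega/t$, this proves (C).

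We now combine the three claims, omitting $o(1)$ terms. Take $W=[x]_{u+p-\kappa}$. By (B), (E2) and (A),
$$D_2=D(x\mid W,y_1,y_2)\ge\tfrac13D(x\mid W)+\tfrac23D_3\ge\tfrac\alpha3(u+p-\kappa)+\tfrac{2\alpha}3(1-v-q). \tag{3.4}$$
Next take $W=[x]_{\kappa-v}$. By (C) and (E2),
$$D(x\mid x_0,y')\ge D(x\mid W,y')\ge\tfrac12D(x\mid W)+\tfrac12D_2\ge\tfrac\alpha2(\kappa-v)+\tfrac12D_2 .$$
Expanding $H(y,x,y'\mid x_0)$ in two orders and using the Markov property gives
$$D_1+2D_1'=D(y'\mid x_0)+D(x\mid x_0,y')+D_2' .$$
Since $|y'-y|\lesssim t$, the vertex $x_0$ determines $y'$ to order $v$. Consequently
$$D_1+2D_1'\ge\alpha v+\tfrac\alpha2(\kappa-v)+\tfrac12D_2+D_2' .$$
Add the symmetric inequality, and insert (3.4) and its symmetric version. The parameters $u,v,\kappa$ cancel:
$$3(D_1+D_1')\ge\tfrac\alpha2(u+v)+\alpha\kappa+\tfrac32(D_2+D_2')\ge\alpha\Big(2-\frac{p+q}2\Big)\ge\frac{3\alpha}2 .$$
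This proves (3.1), and hence $\theta_3(\alpha)\ge\alpha/4$.

## 4 Upper bounds: dimensions four and higher

Let $d\ge4$ and $\alpha>m$, and put
$$\beta=\min\Big\{2\theta^*,\frac m{m+2}\Big\}.$$
We must show that $2\theta\ge\beta$. Let $\eta=\beta/2$ for even $d$ and $\eta=\beta$ for odd $d$. Then $m+\eta\le\alpha$, so
$$\mu(B(x,r))\lesssim r^{m+\eta}\qquad(\delta\lesssim r\lesssim1).$$

### 4.1 Convex pieces of a sphere

**Lemma 4.1.** *Let $\Gamma$ be a convex body containing a ball of radius $\sim\delta$, and let $S\subset\Gamma$ lie within $O(\delta)$ of a unit sphere. Then*
$$\mu(S)\lesssim\big(|\Gamma|\,\delta^{-(d-1)/2}\big)^\beta .$$

*Proof.* Apply John's theorem to the $\delta$-neighbourhood of the convex hull of $S$. This puts $S$ in a box of volume $\lesssim|\Gamma|$, with sides $a_1\ge\dots\ge a_d\gtrsim\delta$ and $a_1\sim\operatorname{diam}S+\delta$. Write
$$\ell=a_{m+1},\qquad a=a_{m+2},\qquad V=a_1\cdots a_{m+1}.$$
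We claim that
$$\mu(S)\lesssim V^\beta a^\eta. \tag{4.1}$$
This suffices. Indeed $|\Gamma|\gtrsim Va\delta^{d-m-2}$, so $|\Gamma|\delta^{-(d-1)/2}$ is $\gtrsim Va$ for odd $d$ and $\gtrsim Va^{1/2}$ for even $d$.

Let $\Pi$ be the $(m+1)$-plane through the centre of the box, parallel to its $m+1$ longest sides. Let $Q_0$ be the section of the box by $\Pi$. Put $P(z)=|z-y|^2-1$, where $y$ is the centre of the sphere. Projection onto $\Pi$ moves points of $S$ by $O(a)$. So the image $S'$ lies in $Q_0\cap\Sigma$, where
$$\Sigma=\{z\in\Pi:|P(z)|\le Ca\}.$$

Tile $\Pi$ by cubes of side $\ell$, and let $N$ be the number of cubes meeting $S'$. We shall find $f$ with $a/\ell\lesssim f\le1$ such that
$$N\lesssim\frac V{\ell^{m+1}}\min\Big\{1,\frac a{a_1^2f}\Big\}, \tag{4.2}$$
and such that the part of $S'$ in each cube is covered by $O(f^{-m})$ balls of radius $f\ell$. Let $c$ be a small constant. If $a\ge ca_1^2$, then $f=1$ works.

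Otherwise $S'$ contains two points at distance $\gtrsim a_1$, and their midpoint $z_0\in Q_0$ satisfies $-P(z_0)\gtrsim a_1^2$. So $\Sigma$ is a spherical shell in $\Pi$, of radius $R$ with $a_1\lesssim R\le1$ and of thickness $\sim a/R$. Take
$$f=\min\{1,a/(R\ell)\}.$$
Since $\ell\lesssim R$, the covering property holds, and $|3Q\cap\Sigma|\gtrsim f\ell^{m+1}$ for every cube $Q$ meeting $\Sigma$.

The function $P$ is convex on each ray from $z_0$. So a ray that enters $\Sigma$ at distance $s$ leaves it by distance $s(1+O(a/a_1^2))$. In polar coordinates about $z_0$, this gives $|C'Q_0\cap\Sigma|\lesssim Va/a_1^2$ for any fixed dilate $C'Q_0$. The cubes $3Q$ have bounded overlap, and (4.2) follows.

Now use $\min\{1,s\}\le s^\beta$, followed by $\eta\le\beta$ and $f\gtrsim a/\ell$:
$$\mu(S)\lesssim Nf^{-m}(f\ell)^{m+\eta}\lesssim V\ell^{\eta-1}\Big(\frac a{a_1^2}\Big)^\beta f^{\eta-\beta}\lesssim V^\beta a^\eta\,(V/\ell)^{1-\beta}a_1^{-2\beta}.$$
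Since $V/\ell\le a_1^m$, $a_1\lesssim1$ and $m(1-\beta)\ge2\beta$, we obtain (4.1). ∎

### 4.2 Common neighbours

For each $y$, take the smallest ellipsoid containing all $\delta$-balls centred at neighbours of $y$. Write it as a translate of $A_y(B(0,1))$, with $A_y$ linear. Its semi-axes lie between $\delta$ and $O(1)$. By John's theorem, its volume is at most a constant times the bound for convex containers. Define $B_x$ in the same way for each $x$.

For a given edge $(x,y)$, compose $A=A_y$ and $B=B_x$ on the right with orthogonal maps so that
$$A^TB=\operatorname{diag}(\sigma_1,\dots,\sigma_d),\qquad\sigma_1\ge\dots\ge\sigma_d>0.$$
Put $\sigma_{d+1}=0$. Let $T$ be the centred box with half-sides $\min\{1,\delta/\sigma_k\}$, and define
$$L=A(T),\qquad L'=B(T).$$
Both bodies contain balls of radius $\sim\delta$. Indeed, if $|A\xi|\le c\delta$, then $|\xi|\le c$ and $|\sigma_k\xi_k|=|(B^TA\xi)_k|\lesssim c\delta$. The argument for $L'$ is the same.

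Pigeonhole so that, on every edge,
$$\sigma_k\approx\delta^{1-\lambda_k},\qquad|L|\approx\delta^\nu,\qquad|L'|\approx\delta^{\nu'}.$$
Here $\lambda_k\le1$. Let $n$ be the number of positive $\lambda_k$, and let $\Lambda=\lambda_1+\dots+\lambda_n$. Since
$$|L||L'|\sim\prod_k\sigma_k\min\{1,\delta/\sigma_k\}^2,$$
we have
$$\nu+\nu'\ge d+\Lambda. \tag{4.3}$$

From now on use the coordinates attached to the random edge $(x,y_1)$. Write $y_i-y_1=Bz_i$, so that $|z_i|\le2$. For $1\le j\le n$, let $M_j$ be the $j\times j$ matrix whose rows are the first $j$ coordinates of $z_2,\dots,z_{j+1}$. We claim that
$$\|M_j^{-1}\|\lessapprox1. \tag{4.4}$$

To see this, let $2\le i\le j+1$ and condition on $x,y_1,\dots,y_{i-1}$. Choose a unit vector $e\in\mathbb R^j\times\{0\}$ orthogonal to $z_2,\dots,z_{i-1}$. Fix $0<\tau<\lambda_n$, and consider the strip
$$\{y_1+Bz:|e\cdot z|\le\delta^\tau\}.$$
The $k$th coordinate of $z$ equals $(A^TBz)_k/\sigma_k$. So the strip has Euclidean width $\gtrsim\delta^\tau\sigma_j\ge\delta$.

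Intersect the strip with the ellipsoid of $x$, and take the $\delta$-neighbourhood. The result is a convex container whose volume is $O(\delta^\tau)$ times that of the ellipsoid. By broadness, it misses $y_i$ with high probability. Thus each row of $M_j$ is at distance $\gtrapprox1$ from the span of the earlier rows. The entries are bounded, so (4.4) follows.

Now fix $1\le j\le n+1$, and put $Z_j=(y_1,\dots,y_j)$. Let $x'$ be a fresh copy of $x$ given $Z_j$, conditionally independent of all the other variables. Then $x'$ is a common neighbour of $y_1,\dots,y_j$, and $x'-x=A\xi$ with $|\xi|\le2$.

The pairs $(x,y_1)$, $(x',y_1)$ and $(x,y_i)$ are edges for every $i$. Expanding the squared distances gives
$$|x'-y_i|^2-1=-2(x'-x)\cdot(y_i-y_1)+O(\delta)=-2\sum_k\sigma_k\xi_kz_{i,k}+O(\delta). \tag{4.5}$$
For $2\le i\le j$, the left side is $O(\delta)$. The terms with $k\ge j$ are $O(\sigma_j)$. If $j\ge2$, we invert $M_{j-1}$ to bound the remaining terms. In all cases,
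$$|\sigma_k\xi_k|\lessapprox\sigma_j+\delta\qquad\text{for all }k. \tag{4.6}$$

### 4.3 Comparison with a coarser scale

Let $j\le n$. By (4.5) and (4.6),
$$\big||x'-y_{j+1}|-1\big|\lessapprox\delta^{1-\lambda_j}.$$
In other words, $(x',y_{j+1})$ is a unit distance at a coarser scale. By (2.1) and (E1),
$$D(x',y_{j+1})\ge\theta(1-\lambda_j)-o(1).$$

This pair has the same marginals as $(x,y)$. By data processing, and since $y_{j+1}$ is independent of $Z_j$ given $x$,
$$I(x';y_{j+1})\le I(Z_j;y_{j+1})=I(x;y)-I(x;y_{j+1}\mid Z_j)=I(x;y)-(D_{j+1}-D_j).$$
Hence $D(x',y_{j+1})\le D(x,y)-(D_{j+1}-D_j)$. With (2.2), this bounds the cost of one more neighbour:
$$D_{j+1}-D_j\le\theta\lambda_j+O(\varepsilon). \tag{4.7}$$

Finally take $j=n+1$. Then $\sigma_j\lessapprox\delta$. By (4.6), with high probability $x'$ lies in $x+\delta^{-o(1)}L$. It also lies within $O(\delta)$ of the unit sphere about $y_1$. Lemma 4.1 and (E1) give
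$$D_{n+1}=D(x'\mid Z_{n+1},x)\ge\beta\Big(\nu-\frac{d-1}2\Big)-o(1).$$
Summing (4.7) over $j\le n$, we get
$$D_1\ge\beta\Big(\nu-\frac{d-1}2\Big)-\theta\Lambda-O(\varepsilon).$$
The same bound holds for $D_1'$, with $\nu'$ in place of $\nu$. By (2.2) and (4.3),
$$2\theta\ge\beta(1+\Lambda)-2\theta\Lambda-O(\varepsilon).$$
Thus $(2\theta-\beta)(1+\Lambda)\ge-O(\varepsilon)$. Letting $\varepsilon\to0$ gives $2\theta\ge\beta$, as required.

## 5 Constructions

### 5.1 Reduction to one scale

Suppose that for all small $\delta$ we have compact sets $K_\delta\subset B(0,10)$, upper $\alpha$-regular with a uniform constant, such that $N_\delta(U(K_\delta))\gtrsim\delta^{-\gamma}$. We claim that $g_d(\alpha)\ge\gamma$.

Take $\delta_k=2^{-k^2}$ for large $k$. By pigeonholing, there is a pair $(x_k,y_k)\in U(K_{\delta_k})$ such that the parts of $K_{\delta_k}$ within $4^{-k}$ of $x_k$ and $y_k$ retain a proportion $\gtrsim4^{-2dk}$ of the covering number. Move these parts rigidly so that $x_k=2^{-k}\mathbf e_2$ and $y_k=x_k+\mathbf e_1$. Let $K$ be their union over $k$, together with $0$ and $\mathbf e_1$. Then $K$ is compact and $\overline{\dim}_BU(K)\ge\gamma$.

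To check regularity, fix an $R$-ball and $r\le R$. The ball meets $O(1)$ pieces with $2^{-k}>R$. The pieces with $r\le2^{-k}\le R$ need $\lesssim\sum_k(2^{-k}/r)^\alpha\lesssim(R/r)^\alpha$ balls of radius $r$. The remaining pieces need $O(1)$ balls. This proves the claim. Adding an Ahlfors $\alpha$-regular set also ensures that $\dim_HK=\alpha$, as is assumed in [OO].

We shall also use a nesting principle. If $W$ is $\rho$-separated, and $W$ and the sets $S_w\subset B(w,O(\rho))$, $w\in W$, are uniformly upper $\alpha$-regular, then so is $\bigcup_wS_w$. This follows by treating covering radii above and below $\rho$ separately.

For $0<\eta\le1$, fix an Ahlfors $\eta$-regular set $C_\eta\subset[1,2]$. Let $C_\eta[r]$ be a maximal $r$-separated subset, which has $\sim r^{-\eta}$ points.

### 5.2 Dimensions two and three

Let $\alpha\le1$, and let the parameters range over
$$w\in C_\alpha[\rho],\qquad s,t\in C_\alpha[\delta/\rho].$$
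In the plane, take $\rho=\delta^{1/2}$ and
$$x=\Big(w+\rho s,\ 1-\sqrt{1-\rho^2(s+t)^2}\Big),\qquad y=(w-\rho t,\ 1).$$
In $\mathbb R^3$, take $\rho=\delta^{1/4}$ and
$$x=\Big(w+\rho s,\ 0,\ \sqrt{1-\rho^2t^2}-\sqrt{1-\rho^2s^2-\rho^2t^2}\Big),\qquad y=\Big(w,\ \rho t,\ \sqrt{1-\rho^2t^2}\Big).$$
In both cases $|x-y|=1$ exactly. Let $K_\delta$ consist of all these points.

In both cases the last coordinate of $x$ has $t$-derivative $\sim\delta$. So, for fixed $w$ and $s$, the points $x$ form a bi-Lipschitz copy of $\delta\,C_\alpha[\delta/\rho]$. For fixed $w$ and $t$, they form a bi-Lipschitz copy of $\rho\,C_\alpha[\delta/\rho]$. So do the points $y$ for fixed $w$. Nesting at the scales $\delta$ and $\rho$ shows that $K_\delta$ is uniformly upper $\alpha$-regular.

A $\delta$-ball in $\mathbb R^{2d}$ contains the pair $(x,y)$ for only $O(1)$ triples $(w,s,t)$. Hence
$$N_\delta(U(K_\delta))\gtrsim\rho^{-\alpha}(\rho/\delta)^{2\alpha}.$$
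This equals $\delta^{-3\alpha/2}$ in the plane and $\delta^{-7\alpha/4}$ in $\mathbb R^3$.

At scale $\delta$, the planar set is the familiar example of parallel segments due to Mattila; see [IS, OO]. The spatial set consists instead of pairs of arcs in perpendicular planes. The dependence of $x$ on $t$ splits each point into a tiny cluster so that the distances become exact, a device akin to the transfer of arcs in [SY, §4].

The bound $g_2(\alpha)\ge\alpha+\frac12$ for $1<\alpha\le\frac32$ is obtained in [OO] by counting approximate unit distances. To get exact ones, take our planar set of exponent $1$ and translate it vertically by all elements of $C_{\alpha-1}[\delta]$. The union lies within $O(\delta)$ of two translates of $[0,3]\times C_{\alpha-1}$, and each $\delta$-ball meets $O(1)$ copies. It is therefore uniformly upper $\alpha$-regular, and its set of unit distance pairs has $\delta$-covering number $\gtrsim\delta^{-\alpha-1/2}$.

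### 5.3 Dimensions four and higher

Let $\alpha=m+\eta$ with $0<\eta\le1$, and let $e,e'$ range over the unit sphere $S^m\subset\mathbb R^{m+1}$.

For $d=2m+2$, take a family of Lenz configurations:
$$x=\big(\sqrt{w/3}\;e,\ 0\big),\qquad y=\big(0,\ \sqrt{1-w/3}\;e'\big),\qquad w\in C_\eta .$$
These points form an upper $\alpha$-regular set. All the pairs $(x,y)$ are at distance $1$, and they form a set of Hausdorff dimension $2m+\eta=2\alpha-\eta$.

For $d=2m+3$, take $\rho=\delta^{1/2}$, let $w,s,t\in C_\eta[\rho]$, and put
$$x=\Big(\sqrt{w/3-\rho^2(s+t)^2}\;e,\ 0,\ \rho s\Big),\qquad y=\Big(0,\ \sqrt{1-w/3}\;e',\ -\rho t\Big).$$
Again $|x-y|=1$. The points $x$ form a bi-Lipschitz copy of the product of $S^m$ with a planar set, and this planar set is upper $\eta$-regular by nesting. The same holds for the points $y$. The pairs have $\delta$-covering number $\gtrsim\delta^{-2m-3\eta/2}$.

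For both parities we conclude that $g_d(\alpha)\ge2\alpha-\theta^*$. This completes the proofs of Theorems 1.1 and 1.2.

### 5.4 Failure of Falconer's estimate above $d/2$

We finish by showing that, for $d\ge3$ and $\lfloor d/2\rfloor\le\alpha\le d-1$,
$$\theta_d(\alpha)\le\frac{3\alpha-d+1}4. \tag{5.1}$$

Let $\rho=\delta^{1/4}$ and $k=\lfloor(d-1)/2\rfloor$. Let $R\subset\mathbb R^{d-1}$ be a centred box with $k$ sides $\rho$ and $k$ sides $\rho^3$, and with one further side $\rho^2$ if $d$ is even. Obtain $R^*$ by replacing each side $\ell$ with $\delta/\ell$. Put
$$X_0=\big\{(x',x_d):x'\in R,\ \big|x_d-1+\sqrt{1-|x'|^2}\big|\le\delta\big\},$$
$$Y_0=\big\{(y',y_d):y'\in R^*,\ \big|y_d-\sqrt{1-|y'|^2}\big|\le\delta\big\}.$$
For all $x\in X_0$ and $y\in Y_0$,
$$|x-y|^2=1-2x'\cdot y'+2x_d(1-y_d)+O(\delta)=1+O(\delta).$$

Normalised Lebesgue measure on either set gives an $r$-ball mass
$$\lesssim\min\{1,r/\delta\}\prod_\ell\min\{1,r/\ell\},$$
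where $\ell$ runs over the sides of $R$. For our range of $\alpha$, the ratio of this expression to $r^\alpha$ is largest at $r=\rho^3$. There it equals $1/M$, with $M=\rho^{3\alpha-d+1}$. So if each set is given mass $M$, every $r$-ball has mass $\lesssim r^\alpha$.

Now add $\lfloor1/M\rfloor$ translates of this measure, by independent uniform vectors in $B(0,1/2)$. The expected mass of an $r$-ball is $\lesssim r^d$. Apply Chernoff's inequality and a union bound over the dyadic cubes of side at least $\delta$. For some choice of the vectors, all balls of radius $r\ge\delta$ then have mass $\lesssim r^\alpha\ln(1/\delta)$. Smaller balls obey the same bound, since the density at any point is $\lesssim\delta^{-d}$ times the mass of the surrounding $\delta$-ball.

After division by $C\ln(1/\delta)$, we have an $\alpha$-Frostman measure for which the left side of (1.1), at a scale $\sim\delta$, is $\gtrapprox M$. This proves (5.1). Its right side is less than $1$ exactly when $\alpha<1+d/3$, which gives the values $7/3$ and $8/3$ stated in the introduction.

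## References

[AS] R. Apfelbaum and M. Sharir, Large complete bipartite graphs in incidence graphs of points and hyperplanes, *SIAM J. Discrete Math.* 21 (2007).

[BPR] S. Basu, R. Pollack and M.-F. Roy, *Algorithms in Real Algebraic Geometry*, 2nd ed., Springer, 2006.

[EIT] S. Eswarathasan, A. Iosevich and K. Taylor, Fourier integral operators, fractal sets, and the regular value theorem, *Adv. Math.* 228 (2011).

[F] K. J. Falconer, On the Hausdorff dimensions of distance sets, *Mathematika* 32 (1985).

[ILLLR] K. Inami, J. Li, Y. Liang, B. Liu and F. Romero Acosta, On the proof of Falconer distance conjecture, arXiv:2611.13789.

[IS] A. Iosevich and S. Senger, Sharpness of Falconer's estimate in continuous and arithmetic settings, geometric incidence theorems and distribution of lattice points in convex domains, arXiv:1006.1397.

[MST] A. Milojević, B. Sudakov and I. Tomon, Incidence bounds via extremal graph theory, arXiv:2401.06670.

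[OAI] OpenAI, The Falconer distance conjecture in all dimensions, preprint, 2026.

[OO] D. Oberlin and R. Oberlin, Unit distance problems, *Amer. J. Math.* 137 (2015); arXiv:1209.6537.

[OT] Y. Ou and K. Taylor, Finite point configurations and the regular value theorem in a fractal setting, arXiv:2005.12233.

[SS] N. Singer and M. Sudan, Point-hyperplane incidence geometry and the log-rank conjecture, arXiv:2101.09592.

[SY] P. Shmerkin and H. Yu, On sets containing a unit distance in every direction, *Discrete Analysis* 2021:5.

[W] T. Wolff, An improved bound for Kakeya type maximal functions, *Rev. Mat. Iberoamericana* 11 (1995).
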